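\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CH}{\mathcal H}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CW}{\mathcal W}
\newcommand{\CO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Critical Hardy potentials and rectifiability]{Critical Hardy potentials, heat kernel estimates and rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an arbitrary compact subset of the boundary of a bounded $C^2$ domain in $\R^N$, and let $L_\mu=-\Delta-\mu d_K^{-2}$. If $K$ is a smooth submanifold of codimension $k$, then $L_\mu$ is known to be bounded from below up to $\mu=k^2/4$, and its heat kernel obeys explicit two-sided estimates. We prove that both facts have a converse, with no a priori assumption on $K$. If $L_{k^2/4}$ is bounded from below, then $K$ has finite $(N-k)$-dimensional measure. For integer $k$ it is rectifiable, and uniformly rectifiable if it is Ahlfors regular. For all other $k$ its Assouad dimension is strictly less than $N-k$. The same conclusions follow from the heat kernel estimate for one $\mu\neq0$ at one time. We obtain analogous theorems for interior singular sets, and for the classical Hardy inequality with constant $1/4$ in domains with Ahlfors regular boundary. In the opposite direction, the critical inequality holds for $C^1$ submanifolds with a logarithmic modulus of continuity, but not for all $C^1$ submanifolds.
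\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hardy potential scales exactly like the Laplacian. For this reason the value of the coupling constant decides whether the corresponding Schr\"odinger operator is bounded from below, and it also determines how the heat kernel behaves near the singularity.

Let $\Omega\subset\R^N$ be a bounded $C^2$ domain and let $K\subset\overline\Omega$ be compact. Write $d$ and $d_K$ for the distances to $\partial\Omega$ and to $K$, and consider the operator
\[
L_\mu=-\Delta-\frac{\mu}{d_K^2}
\]
with Dirichlet boundary conditions. By the work of Cabr\'e and Martel \cite{CM}, boundedness from below is the condition under which the equation $u_t+L_\mu u=0$ has positive solutions that grow at most exponentially in time.

Suppose first that $K\subset\partial\Omega$ is a $C^2$ submanifold of codimension $k$ in $\R^N$. Then $L_\mu$ is bounded from below exactly when $\mu\le k^2/4$; see Brezis and Marcus \cite{BM} for $k=1$ and Fall and Mahmoudi \cite{FM} in general. In this whole range Barbatis, Gkikas and Tertikas \cite{BGT} proved that for small time the heat kernel $h(t,x,y)$ is bounded above and below by expressions of the form
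\begin{equation}\label{bgt}
C\,t^{-\frac N2}\exp\Big(-c\frac{|x-y|^2}{t}\Big)\prod_{z\in\{x,y\}}\frac{d(z)}{d(z)+\sqrt t}\Big(\frac{d_K(z)}{d_K(z)+\sqrt t}\Big)^{\gamma_+},
\end{equation}
where $\gamma_+$ is the larger root of $\gamma^2+k\gamma+\mu=0$. For a smooth submanifold $K\subset\Omega$ the same statements hold with $k-2$ in place of $k$; see \cite{DD,FMT1,FMT2,GN}.

Much less is known when $K$ is not smooth. Strictly below the Hardy constant, Ancona's theory \cite{A} gives Green function estimates in terms of a ground state which is not explicit \cite{M}. The validity of a Hardy inequality restricts the dimension of $K$ \cite{KZ,L}, and the dimension gives an upper bound for the best constant \cite{D,W}. Upper bounds in arbitrary domains are the subject of the recent preprint \cite{SH}. The value predicted by the dimension is known to be reached under smoothness, convexity or mean convexity assumptions \cite{BFT,LLL,R}. To our knowledge, nothing beyond dimension bounds has been deduced in the converse direction.

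It is natural to ask whether the constant $k^2/4$ and the exponent $\gamma_+$ reflect only the dimension of $K$, or its regularity as well. We show that they detect rectifiability. More precisely:

$\bullet$ We prove that every compact set for which the critical Hardy inequality holds has finite $(N-k)$-dimensional measure and is rectifiable, in a quantitative sense. For Ahlfors regular sets of fractional dimension, the best constant is always strictly smaller than the value predicted by the dimension.

$\bullet$ We prove that the estimate \eqref{bgt}, for a single $\mu\ne0$, has the same consequences. When $K=\partial\Omega$ is merely Ahlfors regular, we show that the Hardy inequality with constant $1/4$ forces uniform rectifiability.

$\bullet$ We show that the critical inequality holds as soon as $K$ lies on a $C^1$ submanifold whose tangent planes have a logarithmic modulus of continuity, and that $C^1$ regularity alone does not suffice. We do not obtain a geometric condition which is both necessary and sufficient.

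These results are analogues of the free boundary theorems for harmonic measure, such as \cite{AHM}, and of the Green function characterizations of uniform rectifiability in \cite{DM,FL}. In higher codimension a converse of this kind is not to be taken for granted. David, Engelstein and Mayboroda \cite{DEM} found degenerate operators, built on a regularized distance, whose Green function is comparable to the distance for \emph{every} Ahlfors regular set of the given dimension.

Our proofs rest on an identity which uses $|\nabla d_K|=1$. In its simplest form it says that a positive solution of $-\Delta\phi=\frac{(k-2)^2}{4}d_K^{-2}\phi$ satisfies
\[
\dive\big(d_K^{2-k}\nabla\log\phi\big)=-d_K^{2-k}\,\big|\nabla\log\big(d_K^{\frac{k-2}{2}}\phi\big)\big|^2 .
\]
Completing a square in this way is the usual means of proving Hardy inequalities \cite{BFT}. Here we read the identity in the other direction, as a monotonicity formula whose error term vanishes only when $K$ is a plane. The compactness argument that turns the error term into a flatness estimate is of the type used in \cite{DM}.

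\section{Main results}

Except in Theorem \ref{thm:rough}, $\Omega\subset\R^N$ is a bounded $C^2$ domain, $K$ is a nonempty compact set and $k$ is a \emph{real} number. We treat two cases simultaneously:
\begin{itemize}
\item[(B)] $K\subset\partial\Omega$ and $1\le k<N$; we then set $b=k$.
\item[(I)] $K\subset\Omega$ has zero Newtonian capacity and $2<k<N$; we then set $b=k-2$.
\end{itemize}
In both cases we put $m=N-k$. For $\mu\le b^2/4$ we let $\gamma_-\le\gamma_+$ be the roots of
\[
\gamma^2+b\gamma+\mu=0.
\]
We say that $L_\mu$ is bounded from below if there is a constant $\Lambda$ such that
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^2dx+\Lambda\int_\Omega u^2dx\ \ge\ \mu\int_\Omega\frac{u^2}{d_K^2}\,dx,\qquad u\in C_c^\infty(\Omega\setminus K).
\end{equation}
In this case $L_\mu$ also denotes the Friedrichs extension, and $h(t,x,y)$ is the kernel of $e^{-tL_\mu}$.

The capacity assumption in (I) is automatic if \eqref{hardy} holds with some $\mu>0$ for all $u\in C^\infty_c(\Omega)$. Indeed, $d_K^{-2}$ is then integrable, so that $t^{-2}|\{d_K<t\}|\to0$.

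\subsection{The critical inequality}

We first recall some notions from geometric measure theory. We write $\CH^m$ for Hausdorff measure and $d_F$ for the distance to a closed set $F$.

\begin{definition}
The set $K$ has the \emph{covering property} $(\mathrm C_s)$ if, for all $\xi\in K$ and $0<t\le r$, the set $K\cap B(\xi,r)$ can be covered by $C(r/t)^s$ balls of radius $t$. The infimum of such $s$ is the \emph{Assouad dimension} $\dim_AK$.

The set $K$ is \emph{Ahlfors $m$-regular} if $\CH^m(K\cap B(\xi,r))\asymp r^m$ for $\xi\in K$ and $0<r<\diam K$. For integer $m$, it is \emph{$m$-rectifiable} if $\CH^m$-almost all of it is covered by countably many $m$-dimensional $C^1$ submanifolds.
\end{definition}

For integer $m$ we measure flatness by the numbers
\[
\beta(\xi,r)=\frac1r\,\inf_P\ \sup_{B(\xi,r)}|d_K-d_P|,
\]
where $P$ runs over all affine $m$-planes. By a theorem of David and Semmes \cite[Theorem I.2.4]{DS}, an Ahlfors $m$-regular set is \emph{uniformly rectifiable} if and only if for every $\eps>0$ there is $C_\eps$ such that
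\begin{equation}\label{bwgl}
\int_0^r\CH^m\big(\{y\in K\cap B(\xi,r):\ \beta(y,s)>\eps\}\big)\frac{ds}{s}\le C_\eps r^m
\end{equation}
for $\xi\in K$ and $0<r<\diam K$. The criterion remains valid if $P$ is allowed to be a union of $m$-planes \cite[Proposition II.3.18]{DS}.

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that $L_{b^2/4}$ is bounded from below. We then have:

{\rm (i)} $K$ has property $(\mathrm C_m)$. In particular $\CH^m(K\cap B(\xi,r))\le Cr^m$ for all $\xi\in K$ and $r>0$.

{\rm (ii)} If $k$ is an integer, then $K$ is $m$-rectifiable and satisfies \eqref{bwgl}. If in addition $K$ is Ahlfors $m$-regular, then it is uniformly rectifiable.

{\rm (iii)} If $k$ is not an integer, then $\dim_AK<m$.

{\rm (iv)} If $m=1$, then $K$ is contained in a curve of finite length.
\end{theorem}

The hypothesis passes from $K$ to its compact subsets, so it cannot imply that $K$ is a manifold. The theorem also gives information on the threshold
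\[
\mu_*(K)=\sup\{\mu:\ L_\mu\text{ is bounded from below}\},
\]
whether or not the supremum is attained. By a \emph{tangent set} of $K$ we mean a local Hausdorff limit of sets $(K-\xi_j)/r_j$, where $\xi_j\in K$ and $r_j\to0$.

\begin{corollary}\label{cor:strict}
Let $K$ be Ahlfors $m$-regular. Then $\mu_*(K)\le b^2/4$. If equality holds, then $m$ is an integer and every tangent set of $K$ is $m$-rectifiable.
\end{corollary}

Thus the inequality is strict for all Ahlfors regular sets of fractional dimension. It is also strict for purely unrectifiable self-similar sets of integer dimension, such as the four-corner Cantor set.

\subsection{Heat kernel estimates}

At a fixed time $T>0$ the estimate \eqref{bgt} reduces to
\begin{equation}\label{heat}
h(T,x,y)\asymp d(x)d_K^{\gamma_+}(x)\,d(y)d_K^{\gamma_+}(y),\qquad x,y\in\Omega\setminus K.
\end{equation}
The next theorem is a converse to the heat kernel theorem of \cite{BGT}.

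\begin{theorem}\label{thm:heat}
Let $\mu\le b^2/4$, $\mu\ne0$. Assume that $L_\mu$ is bounded from below and that \eqref{heat} holds for some $T>0$. Then all the conclusions of Theorem \ref{thm:main} hold.
\end{theorem}

The value $\mu=0$ has to be excluded, since then $\gamma_+=0$ and \eqref{heat} holds for every $K$.

\subsection{Domains with rough boundary}

We now turn to the classical Hardy operator $-\Delta-\mu d^{-2}$, without assuming that $\partial\Omega$ is smooth. Recall that $\Omega$ satisfies the \emph{corkscrew condition} if there is $c>0$ such that $\Omega\cap B(\xi,r)$ contains a ball of radius $cr$ whenever $\xi\in\partial\Omega$ and $0<r<\diam\Omega$.

\begin{theorem}\label{thm:rough}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain which satisfies the corkscrew condition and whose boundary is Ahlfors $(N-1)$-regular. Assume that one of the following holds.

{\rm (a)} The operator $-\Delta-\frac14d^{-2}$ is bounded from below on $C^\infty_c(\Omega)$.

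{\rm (b)} For some $\mu<\frac14$, $\mu\neq0$, the operator $-\Delta-\mu d^{-2}$ is bounded from below, and at some time $T>0$ its heat kernel is comparable to $d^\gamma(x)d^\gamma(y)$, where $\gamma=\frac12+\sqrt{\frac14-\mu}$.

\noindent Then $\partial\Omega$ is uniformly rectifiable.
\end{theorem}

In contrast with Theorem \ref{thm:main}, the size of the singular set is here an assumption and not a conclusion.

\subsection{A sufficient condition}

Our last result shows that the regularity given by Theorem \ref{thm:main} is within a logarithm of being sufficient.

\begin{theorem}\label{thm:conv}
Let $k$ be an integer.

{\rm (i)} Let $\Sigma$ be a compact $m$-dimensional $C^1$ submanifold without boundary, contained in $\partial\Omega$ in case {\rm (B)} and in $\Omega$ in case {\rm (I)}. Assume that its tangent planes have a modulus of continuity which is $o(|\log r|^{-2})$ as $r\to0$. Then $L_{b^2/4}$ is bounded from below for every compact $K\subset\Sigma$.

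{\rm (ii)} In case {\rm (I)} there is a compact $m$-dimensional $C^1$ submanifold $K\subset\Omega$ for which $L_{b^2/4}$ is not bounded from below.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:heat} are proved together in Sections \ref{sec:mono}--\ref{sec:rect}. Theorem \ref{thm:rough} is proved in Section \ref{sec:rough}, and Theorem \ref{thm:conv} in the Appendix.

\section{A monotonicity formula}\label{sec:mono}

In Sections \ref{sec:mono}--\ref{sec:rect} we assume the hypotheses of Theorem \ref{thm:main}, in which case we put $\mu=b^2/4$, or those of Theorem \ref{thm:heat}. Constants may depend on $\Omega$, $K$, $k$ and $\mu$.

\subsection{Reduction to a weighted equation}

We write $\delta=d_K$ and $D=\Omega\setminus K$. The open set $D$ is connected and $|K|=0$. We also set
\[
\gamma=\gamma_+,\qquad a=-\gamma_-,\qquad \sigma=\gamma_+-\gamma_-,\qquad\theta=\sigma/\gamma .
\]
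Then $a>0$, $\gamma\ne0$, $\sigma\ge0$ and
\begin{equation}\label{alg}
\mu=-a\gamma,\qquad a-\gamma=b,\qquad\sigma=2a-b,\qquad(\theta-1)\gamma=a .
\end{equation}

Fix $\Lambda\ge0$ such that $L_\mu+\Lambda\ge1$, and fix a nonzero function $0\le f\in C_c^\infty(D)$. Let
\[
\Phi=(L_\mu+\Lambda)^{-1}f,\qquad\rho=(-\Delta+\Lambda)^{-1}f,\qquad\phi=\Phi/\rho,
\]
where $-\Delta$ is the Dirichlet Laplacian of $\Omega$. The semigroup $e^{-tL_\mu}$ preserves positivity. By elliptic regularity and the strong maximum principle, $\Phi$ is therefore positive in $D$ and belongs to $W^{2,p}_{loc}(D)$ for all $p<\infty$. Moreover $\rho\in C^1(\overline\Omega)$ and, by Hopf's lemma, $\rho\asymp d$ and $\nabla\rho\neq0$ on $\partial\Omega$.

Choose $r_0>0$ so that $f=0$ on $\{\delta\le4r_0\}$. In case (I) we also require this set to lie in $\Omega$. In $D_0=D\cap\{\delta<4r_0\}$ we have
\begin{equation}\label{eq:phi}
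\dive(\rho^2\nabla\phi)+\frac{\mu}{\delta^2}\rho^2\phi=0 .
\end{equation}
Let $\omega$ be the measure $\rho^2dx$ on $\Omega$. In both cases (B) and (I),
\begin{equation}\label{vol}
\omega(B(\xi,r))\asymp r^{m+b+2},\qquad\xi\in K,\quad0<r\le4r_0 .
\end{equation}
The quantities we shall work with are
\[
w=\phi^\theta,\qquad Z=\frac1\gamma\nabla\log\phi .
\]
From \eqref{eq:phi} and \eqref{alg} we obtain
\begin{equation}\label{riccati}
\rho^{-2}\dive(\rho^2wZ)=(\theta-1)\gamma\,w|Z|^2-\frac{\mu}{\gamma}\frac{w}{\delta^2}=a\,w\big(|Z|^2+\delta^{-2}\big)\qquad\text{in }D_0 .
\end{equation}

The hypotheses of the two theorems enter through the following lemma.

\begin{lemma}\label{lem:w}
There holds $w\asymp\delta^\sigma$ in $D_0$.
\end{lemma}

\begin{proof}
If $\mu=b^2/4$, then $\sigma=\theta=0$ and $w=1$. Assume now \eqref{heat} and put $\Psi=d\,\delta^\gamma$. Then $e^{-TL_\mu}f\asymp\Psi$. In particular $\Psi\in L^2(D)$, and hence $e^{-TL_\mu}\Phi\asymp\Psi$. Since $f$ has compact support, $f\le Ce^{-TL_\mu}f$. Applying the resolvent we get $\Phi\le Ce^{-TL_\mu}\Phi$. On the other hand,
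\[
\Phi\ge\int_T^\infty e^{-\Lambda t}e^{-tL_\mu}f\,dt=e^{-\Lambda T}e^{-TL_\mu}\Phi .
\]
Thus $\Phi\asymp\Psi$, so that $\phi\asymp\delta^\gamma$ and $w\asymp\delta^\sigma$.
\end{proof}

\subsection{The formula}

Let $g$ be a $1$-Lipschitz function on $\R^N$ such that $g\ge\delta$ and $\inf g>0$. We define
\[
\CE_g=\Big|Z-\frac{\nabla g}{g}\Big|^2+\Big(\frac1{\delta^2}-\frac{|\nabla g|^2}{g^2}\Big).
\]
Both terms on the right are nonnegative.

\begin{lemma}\label{lem:mono}
The function $w(|Z|^2+\delta^{-2})$ is $\omega$-integrable on $\{\delta\le3r_0\}$. For every $g$ as above and every Lipschitz function $\chi$ on $\R^N$ supported in $\{\delta\le3r_0\}$ we have
\begin{equation}\label{mono}
a\int\chi\,g^{-2a}w\,\CE_g\,d\omega=-\int g^{-2a}w\,Z\cdot\nabla\chi\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
There are Lipschitz functions $0\le\eta_j\le1$, compactly supported in $D$, such that $\eta_j\to1$ a.e.\ and $\int|\nabla\eta_j|^2d\omega\to0$. In case (B) we take $\min\{1,(jd-1)_+\}$ and use $\rho\le Cd$. In case (I) we multiply this function by a cut-off function near $K$, using that $K$ has zero capacity.

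Let $\chi_0\ge0$ be a Lipschitz function which equals $1$ on $\{\delta\le3r_0\}$ and is supported in $\{\delta<4r_0\}$. We test \eqref{riccati} with $\chi_0^2\eta_j^2$. Since $w$ is bounded, Young's inequality gives
\[
\int\chi_0^2\eta_j^2\,w\big(|Z|^2+\delta^{-2}\big)d\omega\le C\int|\nabla(\chi_0\eta_j)|^2d\omega\le C .
\]
The first assertion follows by Fatou's lemma.

Next we test \eqref{riccati} with $\chi g^{-2a}\eta_j$. The term containing $\nabla\eta_j$ tends to zero by the Schwarz inequality, and in the limit we find
\[
a\int\chi g^{-2a}w\Big(|Z|^2+\delta^{-2}-2Z\cdot\frac{\nabla g}{g}\Big)d\omega=-\int g^{-2a}w\,Z\cdot\nabla\chi\,d\omega .
\]
The expression in brackets equals $\CE_g$.
\end{proof}

We now introduce a vector field $X$ and a measure $\CD$. They are given in $D_0$ by
\begin{equation}\label{XD}
X=\rho^2\delta^{-2a}wZ,\qquad d\CD=\delta^{-2a}w\,\Big|Z-\frac{\nabla\delta}{\delta}\Big|^2d\omega,
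\end{equation}
and they vanish elsewhere. By Lemma \ref{lem:w},
\begin{equation}\label{Dcomp}
d\CD\asymp\delta^{-b}\big|\nabla\log(\phi/\delta^\gamma)\big|^2d\omega .
\end{equation}

\begin{proposition}\label{prop:carl}
For $\xi\in K$ and $0<t\le r\le r_0$, and with $S=B(\xi,r)\cap\{\delta<t\}$, the following estimates hold:
\begin{align}
\CD(B(\xi,r))&\le Cr^m,\label{carl}\\
\int_Sw\big(|Z|^2+\delta^{-2}\big)d\omega&\le Ct^{2a}r^m,\label{energy}\\
\omega(S)&\le Ct^{b+2}r^m,\label{mink}\\
\int_S|X|\,dx&\le Ct\,r^m.\label{Xint}
\end{align}
\end{proposition}

\begin{proof}
Let $K'=K\cap\overline B(\xi,2r)$ and $g=\max\{d_{K'},t\}$. Note that $d_{K'}\ge\delta$ everywhere, with equality in $B(\xi,r)$. We apply \eqref{mono} with
\[
\chi=\eta^2,\qquad\eta=\min\{1,(2-g/r)_+\}.
\]
Then $\eta=1$ in $B(\xi,r)$, and $\nabla\eta$ vanishes a.e.\ outside the set $A=\{r<g<2r\}$, which is contained in $B(\xi,4r)$. On $A$ we have $|\nabla\eta|\le1/r$, $|Z|\le\CE_g^{1/2}+1/r$ and $w\le Cr^\sigma$. Young's inequality, \eqref{vol} and \eqref{alg} therefore give
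\begin{equation}\label{basic}
\int\eta^2g^{-2a}w\,\CE_g\,d\omega\le Cr^{-2a-2}\int_Aw\,d\omega\le Cr^{-2a-2+\sigma+m+b+2}=Cr^m .
\end{equation}

On $S$ we have $g=t$ and $\CE_g=|Z|^2+\delta^{-2}$, so \eqref{energy} follows. On $B(\xi,r)\cap\{\delta>t\}$ we have $g=\delta$. Since $|\nabla\delta|=1$ a.e., there $\CE_g=|Z-\nabla\delta/\delta|^2$. Letting $t\to0$ in \eqref{basic} we obtain \eqref{carl}.

Finally, let $S'=S\cap\{\delta\ge t/2\}$. On $S'$ we have $w\delta^{-2}\asymp t^{\sigma-2}$ and $|Z|\le t(|Z|^2+\delta^{-2})$. Hence \eqref{energy} gives
\[
\omega(S')\le Ct^{2a+2-\sigma}r^m=Ct^{b+2}r^m,\qquad\int_{S'}|X|\,dx\le Ct\,r^m .
\]
Replacing $t$ by $2^{-i}t$ and summing over $i\ge0$ we obtain \eqref{mink} and \eqref{Xint}.
\end{proof}

\section{Flatness estimates}\label{sec:flat}

In this section we show that $K$ is close to a plane wherever $\CD$ is small. We start with the case of equality, which is a special case of the classical description of isoparametric hypersurfaces in $\R^N$.

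\begin{lemma}\label{lem:rigid}
Let $F\subset\R^N$ be closed and nonempty, and let $\CO\subset\R^N\setminus F$ be a domain. Assume that $q=\frac12d_F^2$ is smooth in $\CO$ and that $\Delta q=k$ there. Then $k$ is an integer, and $d_F=d_P$ in $\CO$ for an affine plane $P$ of codimension $k$.
\end{lemma}

\begin{proof}
We have $|\nabla q|^2=2q$. Taking the Laplacian we find $|D^2q|^2=k$. Taking the Laplacian once more we find $D^3q=0$.

So $q$ agrees in $\CO$ with a quadratic polynomial, and this polynomial satisfies $|\nabla q|^2=2q$ in all of $\R^N$. It is thus nonnegative, and it vanishes at a minimum point $x_0$. Its Hessian $H$ satisfies $H^2=H$ and has trace $k$. Hence $H$ is an orthogonal projection of rank $k$ and $2q=|H(x-x_0)|^2$.
\end{proof}

For $\xi\in K$, $r>0$ and $R>1$ we define the region
\[
\CW_R(\xi,r)=\{x\in B(\xi,Rr):\ \delta(x)>r/R\}.
\]
Observe that
\begin{equation}\label{overlap}
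x\in\CW_R(\xi,r)\quad\Longrightarrow\quad|x-\xi|<Rr\ \text{ and }\ \delta(x)/R<r<R\,\delta(x).
\end{equation}

Given $\xi_j\in K$ with $\xi_j\to\xi$, and $r_j\to0$, we put $K_j=(K-\xi_j)/r_j$. The domains $(\Omega-\xi_j)/r_j$ converge to a limit $\Omega_\infty$, and suitable rescalings $\rho_j$ of $\rho$ converge in $C^1_{loc}(\Omega_\infty)$ to a limit $\rho_\infty$:
\begin{itemize}
\item In case (B), $\Omega_\infty=\{x\cdot e>0\}$, where $e$ is the inner normal at $\xi$. We take $\rho_j(x)=\rho(\xi_j+r_jx)/r_j$, and $\rho_\infty(x)=|\nabla\rho(\xi)|\,x\cdot e$.
\item In case (I), $\Omega_\infty=\R^N$. We take $\rho_j(x)=\rho(\xi_j+r_jx)$, and $\rho_\infty=\rho(\xi)$.
\end{itemize}

\begin{lemma}\label{lem:blow}
Assume that $r_j^{-m}\CD(\CW_R(\xi_j,r_j))\to0$ for every $R>1$. Then $k$ is an integer. Moreover there are an $m$-plane $P$ through the origin and constants $c_j>0$ such that, along a subsequence, $d_{K_j}\to d_P$ locally uniformly in $\R^N$ and
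\[
\phi_j(x):=c_j\,\phi(\xi_j+r_jx)\ \longrightarrow\ d_P^\gamma(x)\qquad\text{in }C^1_{loc}(\Omega_\infty\setminus P).
\]
\end{lemma}

\begin{proof}
Along a subsequence, $d_{K_j}\to d_F$ locally uniformly for some closed set $F$ containing the origin. In case (B) we have $F\subset\partial\Omega_\infty$. In case (I), \eqref{mink} gives $|B(0,R)\cap\{d_{K_j}<t\}|\le C_Rt^k$ for large $j$, so that $|F|=0$. In both cases we may thus choose a component $\CO$ of $\Omega_\infty\setminus F$.

Normalize $\phi_j$ so that $\phi_j=d_F^\gamma$ at one point of $\CO$. These functions are positive solutions of
\[
\dive(\rho_j^2\nabla\phi_j)+\mu\rho_j^2d_{K_j}^{-2}\phi_j=0 .
\]
By the Harnack inequality and interior estimates, a subsequence converges in $C^1_{loc}(\CO)$ to a positive solution $\phi_\infty$ of the limit equation. By \eqref{Dcomp} and the assumption, $\nabla\log(\phi_j/d_{K_j}^\gamma)\to0$ in $L^2_{loc}(\CO)$. Hence $\phi_\infty=d_F^\gamma$.

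In particular $\phi_\infty$ solves $\dive(\rho_\infty^2\nabla\phi_\infty)+\mu\rho_\infty^2\phi_\infty^{1-2/\gamma}=0$. It is therefore smooth in $\CO$, and so is $d_F$. Substituting $\phi_\infty=d_F^\gamma$ and using \eqref{alg}, we get
\[
d_F\big(\Delta d_F+2\nabla\log\rho_\infty\cdot\nabla d_F\big)=1-\gamma-\frac\mu\gamma=b+1 .
\]
In terms of $q=\frac12d_F^2$ this reads
\begin{equation}\label{eq:q}
\Delta q+2\nabla\log\rho_\infty\cdot\nabla q=b+2 .
\end{equation}

\smallskip\noindent\textbf{Case (B).} Here $\CO=\Omega_\infty$. Since $F\subset\partial\Omega_\infty$, we have $e\cdot\nabla q=x\cdot e$. So the second term in \eqref{eq:q} equals $2$, and $\Delta q=k$. By Lemma \ref{lem:rigid}, $k$ is an integer and $d_F=d_P$ on $\overline\CO$. The plane $P$ contains the origin and does not meet $\CO$, so it lies in $\partial\CO$. Hence $F=P$.

\smallskip\noindent\textbf{Case (I).} Here \eqref{eq:q} says that $\Delta q=k$. Again $k$ is an integer and $d_F=d_P$ on $\overline\CO$. Thus $\CO\cap P=\emptyset$ and $\partial\CO\subset P$. Since $k\ge3$, the set $\R^N\setminus P$ is connected. Hence $\CO=\R^N\setminus P$ and $F=P$.
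\end{proof}

\begin{corollary}\label{cor:bad}
{\rm (i)} Let $k$ be an integer and let $\eps>0$. There exist $R>1$, $c>0$ and $r_1>0$ such that
\begin{equation}\label{bad}
\CD(\CW_R(\xi,r))\ge cr^m
\end{equation}
whenever $\xi\in K$, $r\le r_1$ and $\beta(\xi,r)>\eps$.

{\rm (ii)} If $k$ is not an integer, there exist $R>1$, $c>0$ and $r_1>0$ such that \eqref{bad} holds for all $\xi\in K$ and $r\le r_1$.
\end{corollary}

\begin{proof}
Otherwise there are $\xi_j\in K$ and $r_j\le1/j$ such that $\CD(\CW_j(\xi_j,r_j))\le r_j^m/j$ and, in part (i), $\beta(\xi_j,r_j)>\eps$. After passing to a subsequence along which $\xi_j$ converges, this contradicts Lemma \ref{lem:blow}.
\end{proof}

\section{Rectifiability}\label{sec:rect}

\subsection{The flux measure}

We have no lower bound for the measure of $K$, so \eqref{bwgl} cannot be used directly to prove rectifiability. We use instead the flux of $X$ through $K$, together with two standard results.

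\begin{itemize}
\item[(F1)] Let $\lambda$ be a Radon measure and let $A$ be a Borel set with $\lambda(A)=0$. Then $\lambda(B(x,r))=o(r^m)$ as $r\to0$ for $\CH^m$-a.e.\ $x\in A$. See \cite[Theorem 2.56]{AFP}.
\item[(F2)] (Marstrand--Mattila criterion.) Let $\nu$ be a Radon measure. Suppose that at $\nu$-a.e.\ point its lower and upper $m$-densities are positive and finite, and each of its tangent measures is a multiple of $\CH^m$ restricted to an $m$-plane. Then $\nu$ is carried by an $m$-rectifiable Borel set. See \cite[Theorem 16.7]{Ma}.
\end{itemize}

\begin{proposition}\label{prop:rect}
If $k$ is an integer, then $K$ is $m$-rectifiable.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We work in the open set $\{\delta<r_0/2\}$, on which $X$ is integrable by \eqref{Xint} and $\CD$ is finite by \eqref{carl}. With $g=\max\{\delta,t\}$, formula \eqref{mono} reads
\[
-\int\Big(\frac\delta g\Big)^{2a}X\cdot\nabla\chi\,dx=a\int_{\{\delta>t\}}\chi\,d\CD+a\,t^{-2a}\int_{\{\delta<t\}}\chi\,w\big(|Z|^2+\delta^{-2}\big)d\omega .
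\]
Letting $t\to0$ we find that, in the sense of distributions,
\begin{equation}\label{flux}
\dive X=a\CD+\nu,
\end{equation}
where $\nu$ is a nonnegative measure supported on $K$. By \eqref{energy}, $\nu(B(\xi,r))\le Cr^m$ for $\xi\in K$ and small $r$. In particular $\nu\le C\CH^m$.

Let $K_0$ be the set of $\xi\in K$ at which $\CD(B(\xi,r))=o(r^m)$. Since $\CD(K)=0$, (F1) gives $\CH^m(K\setminus K_0)=0$. Hence also $\nu(K\setminus K_0)=0$.

\smallskip\noindent\textbf{Step 2.} Fix $\xi\in K_0$ and a sequence $r_j\to0$. We pass to a subsequence as in Lemma \ref{lem:blow}, with $\xi_j=\xi$. Put $W_j(x)=(w\delta^{-\sigma})(\xi+r_jx)$ and $X_j(x)=r_j^{k-1}X(\xi+r_jx)$. In the rescaled domain we have
\[
X_j=\gamma^{-1}\rho_j^2\,d_{K_j}^{-b}\,W_j\,\nabla\log\phi_j .
\]
The function $W_j$ is a constant multiple of $(\phi_j/d_{K_j}^\gamma)^\theta$, and $W_j\asymp1$ by Lemma \ref{lem:w}. Along a further subsequence it therefore converges in $\Omega_\infty\setminus P$ to a constant $W_\infty>0$. Consequently
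\[
X_j\to X_\infty:=W_\infty\,\rho_\infty^2\,d_P^{-b-1}\nabla d_P\;\mathbf 1_{\Omega_\infty}\qquad\text{a.e.\ in }\R^N .
\]
Fix $R>1$ and $0<t<1$. By \eqref{Xint}, the integral of $|X_j|$ over $B(0,R)\cap\{d_{K_j}<t\}$ is at most $C_Rt$. By \eqref{energy}, the fields $X_j$ are bounded in $L^2(B(0,R)\cap\{d_{K_j}\ge t\})$. It follows that $X_j\to X_\infty$ in $L^1_{loc}(\R^N)$.

In polar coordinates $(s,\vartheta)$ on $P^\perp$, the field $X_\infty$ has the form $\kappa(\vartheta)s^{1-k}\partial_s$, with $\kappa\ge0$ and $\kappa\not\equiv0$. Hence $\dive X_\infty=c\,\CH^m|_P$ for some $c>0$. We rescale \eqref{flux} and use that $\xi\in K_0$, to conclude that
\[
r_j^{-m}\,\nu(\xi+r_j\,\cdot\,)\rightharpoonup c\,\CH^m|_P .
\]

\smallskip\noindent\textbf{Step 3.} The sequence $r_j$ was arbitrary. Thus at every point of $K_0$ the measure $\nu$ has positive lower density and all its tangent measures are flat. Its upper density is finite by Step 1. By (F2) there is an $m$-rectifiable Borel set $E$ such that $\nu(K\setminus E)=0$. The lower density of $\nu$ is positive on $K_0\setminus E$, so (F1) gives $\CH^m(K_0\setminus E)=0$. Hence $\CH^m(K\setminus E)=0$.
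\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:heat}]
Since $K$ is compact, it is enough to consider small radii $r$ in $(\mathrm C_s)$ and in \eqref{bwgl}.

\smallskip
(i) Let $\{\xi_i\}$ be a $t$-separated subset of $K\cap B(\xi,r)$, where $t\le r\le r_0/2$. The balls $B(\xi_i,t/2)$ are disjoint and lie in $B(\xi,2r)\cap\{\delta<t\}$. By \eqref{vol} and \eqref{mink}, there are at most $C(r/t)^m$ of them. This proves $(\mathrm C_m)$, with balls centred on $K$.

\smallskip
(ii) Rectifiability is Proposition \ref{prop:rect}. Let $\eps>0$ and let $R,c,r_1$ be as in Corollary \ref{cor:bad}(i). For small $r$, the left side of \eqref{bwgl} is at most
\[
\frac1c\int_0^r\int_{K\cap B(\xi,r)}s^{-m}\,\CD(\CW_R(y,s))\,d\CH^m(y)\,\frac{ds}{s}.
\]
By Fubini's theorem, \eqref{overlap} and part (i), this is at most $C\CD(B(\xi,(R+1)r))$. Now \eqref{bwgl} follows from \eqref{carl}.

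\smallskip
(iii) Let $\xi\in K$ and let $r$ be small. Let $A_j$ be a maximal $2^{-j}r$-separated subset of $K\cap B(\xi,r)$, and let $n_j$ be its cardinality. By \eqref{overlap}, the sets $\CW_R(y,2^{-j}r)$, where $j\ge1$ and $y\in A_j$, have bounded overlap. Corollary \ref{cor:bad}(ii) and \eqref{carl} then give
\[
\sum_{j\ge1}2^{-jm}n_j\le C,
\]
with $C$ independent of $\xi$ and $r$. So for every $J$ there is $j\le J$ with $2^{-jm}n_j\le C/J$.

We cover $K\cap B(\xi,r)$ by $n_j$ balls of radius $2^{-j}r$ and apply (i) to each of them. This shows that $K\cap B(\xi,r)$ is covered by $C'J^{-1}2^{Jm}$ balls of radius $2^{-J}r$ centred on $K$. We fix $J\ge2C'$ and iterate, to obtain $(\mathrm C_{m-1/J})$.

\smallskip
(iv) We may assume that $\diam K>0$. For each $j\in\mathbb Z$ with $r_j:=2^{-j}\le4\diam K$, let $A_j$ be a maximal $r_j/16$-separated subset of $K$. Call $\xi\in A_j$ \emph{bad} if $\beta(\xi,r_j)\ge1/32$. As in (iii), Corollary \ref{cor:bad}(i) and \eqref{carl} give
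\[
\sum_jr_j\,\#\{\xi\in A_j:\ \xi\text{ is bad}\}<\infty .
\]
Join each bad $\xi\in A_j$ by segments to the points of $A_j\cap B(\xi,r_j)$, whose number is bounded. Let $\Gamma$ be the union of $K$ and all these segments. Then $\Gamma$ is compact and $\CH^1(\Gamma)<\infty$. A compact connected set of finite length is a rectifiable curve \cite[Theorem I.1.8]{DS}, so it remains to show that $\Gamma$ is connected.

Suppose that $\Gamma$ is the disjoint union of two nonempty compact sets $\Gamma_1$ and $\Gamma_2$. Each of them meets $K$. Choose $p_i\in K\cap\Gamma_i$ for which $s=|p_1-p_2|$ is minimal, and choose $j$ with $2s<r_j\le4s$. Let $\xi_i\in A_j$ satisfy $|\xi_i-p_i|\le s/4$. Then $\xi_i\in\Gamma_i$ and $|\xi_1-\xi_2|<r_j$, so $\xi_1$ is not bad.

Hence $|d_K-d_P|\le s/8$ in $B(\xi_1,r_j)$ for some line $P$. Since $d_P$ is convex, the midpoint $z$ of $p_1$ and $p_2$ satisfies $d_K(z)\le s/4$. So some point of $K$ is at distance less than $s$ from both $p_1$ and $p_2$. This contradicts the choice of $s$.
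\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strict}]
If $\mu_*(K)>b^2/4$, then Theorem \ref{thm:main}(i) applies with a slightly larger value of $k$. This is impossible, because $\CH^m(K)>0$.

Assume that $\mu_*(K)=b^2/4$, and let $F=\lim(K-\xi_j)/r_j$ be a tangent set. Then $F$ is Ahlfors $m$-regular, and we may assume that $\xi_j$ converges. We rescale \eqref{hardy}, let $j\to\infty$, and then let $\mu\uparrow b^2/4$. This gives
\[
\int|\nabla u|^2dx\ge\frac{b^2}{4}\int\frac{u^2}{d_F^2}\,dx,\qquad u\in C_c^\infty(\Omega_\infty\setminus F).
\]
In case (I) the set $F$ has zero capacity, so the inequality extends to all $u\in C_c^\infty(\R^N)$.

For $R>0$ let $F_R=F\cap\overline B(0,R)$. Choose a bounded $C^2$ domain $\Omega'\subset\Omega_\infty$ such that $F_R\subset\partial\Omega'$ in case (B) and $F_R\subset\Omega'$ in case (I). Since $d_{F_R}\ge d_F$, Theorem \ref{thm:main} applies to $\Omega'$ and $F_R$. As $\CH^m(F_R)>0$, it shows that $m$ is an integer and that $F_R$ is $m$-rectifiable.
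\end{proof}

\section{Domains with rough boundary}\label{sec:rough}

We now take $K=\partial\Omega$, $\delta=d_K$, $k=1$, $m=N-1$ and $b=-1$. The coefficient $a$ may be negative, so \eqref{mono} no longer bounds the size of $K$. Ahlfors regularity takes over this role.

\begin{proof}[Proof of Theorem \ref{thm:rough}]
In case (a) put $\mu=1/4$. Define $\gamma,a,\sigma,\theta$ and $\Phi$ as in Section \ref{sec:mono}. Then \eqref{alg} holds, and $a\ne0$ because $\mu\ne0$. This time we take $\rho=e^{\sqrt\Lambda\,x_1}$, and we define $\phi,w,Z,X,\CD$ as before in $D_0=\Omega\cap\{\delta<4r_0\}$.

Equations \eqref{eq:phi} and \eqref{riccati} remain true. The proof of Lemma \ref{lem:w}, with $\Psi=\delta^\gamma$, again gives $w\asymp\delta^\sigma$. From \eqref{riccati} and $|\nabla\delta|=1$ we get
\[
\dive X=a\CD\qquad\text{in }D_0 .
\]

By the Harnack inequality and interior gradient estimates, $|Z|\le C/\delta$ for $\delta<2r_0$. Since $\delta^{-2a}w\asymp\delta$, the field $X$ is bounded there. Let $\xi\in K$ and $0<t\le r\le r_0$. We test the last equation with
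\[
\chi=\min\{1,(2-|x-\xi|/r)_+\}\cdot\min\{1,(\delta/t-1)_+\}.
\]
Ahlfors regularity gives $|B(\xi,2r)\cap\{\delta<2t\}|\le Ct\,r^{N-1}$, so that $\int|\nabla\chi|\,dx\le Cr^{N-1}$. Letting $t\to0$ we obtain \eqref{carl}.

Next, let $\xi_j\in K$ and $r_j\to0$ satisfy the assumption of Lemma \ref{lem:blow}. We pass to a subsequence along which $\xi_j$ converges, $d_{K_j}\to d_F$, and each ball compactly contained in $\R^N\setminus F$ lies eventually inside, or eventually outside, the domain $(\Omega-\xi_j)/r_j$. Let $\Omega_\infty$ be the union of the balls of the first kind. It is a union of components of $\R^N\setminus F$. By the corkscrew condition, $F=\partial\Omega_\infty$.

Let $\CO$ be a component of $\Omega_\infty$. The derivation of \eqref{eq:q} applies in $\CO$, with $\rho_\infty$ constant, and gives $\Delta(\frac12d_F^2)=1$. By Lemma \ref{lem:rigid}, $d_F=d_P$ in $\CO$ for a hyperplane $P$, so $\CO$ is a half-space. At most two half-spaces can be pairwise disjoint. Hence $F$ is the union of at most two hyperplanes.

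It follows that Corollary \ref{cor:bad}(i) holds when $\beta$ is defined with unions of hyperplanes. The Fubini argument in the proof of Theorem \ref{thm:main}(ii) now gives \eqref{bwgl} for this version of $\beta$. By \cite[Proposition II.3.18]{DS}, $\partial\Omega$ is uniformly rectifiable.
\end{proof}

\appendix
\section{The critical inequality for $C^1$ submanifolds}

\begin{proof}[Proof of Theorem \ref{thm:conv}{\rm (i)}]
It suffices to treat $K=\Sigma$, because $d_K\ge d_\Sigma$ and, in case (I), $\Sigma$ has zero capacity. Write $\delta=d_\Sigma$. Following the supersolution construction of Devyver, Fraas and Pinchover \cite{DFP}, we shall use the function $(U\log U)^{1/2}$, where
\[
U(x)=\int_\Sigma|x-y|^{-m-b}\,d\CH^m(y).
\]

Let $x$ be close to $\Sigma$, let $y_0\in\Sigma$ be a nearest point, and put $\delta=\delta(x)$ and $e=(x-y_0)/\delta$. The vector $e$ is orthogonal to the tangent plane $T$ at $y_0$. Over the disc $\{z\in T:|z|<\sqrt\delta\}$, the manifold $\Sigma$ is a graph whose slope is at most $\epsilon=o(|\log\delta|^{-2})$. If $y$ is the point of this graph above $z$, then
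\[
|x-y|^2=(\delta^2+|z|^2)(1+O(\epsilon)),\qquad(x-y)\cdot e=\delta+O(\epsilon|z|).
\]
The rest of $\Sigma$ contributes $O(\delta^{-b/2})$ to $U$ and $O(\delta^{-(b+1)/2})$ to $\nabla U$. Comparing with the corresponding integrals over $T$, we find a constant $c_0>0$ such that
\[
U=c_0\delta^{-b}\big(1+O(\epsilon+\delta^{b/2})\big),\qquad e\cdot\nabla U=-bc_0\delta^{-b-1}\big(1+O(\epsilon+\delta^{b/2})\big).
\]
Also $|\nabla U|\le CU/\delta$. The function $\Theta(s)=(s\log s)^{1/2}$ satisfies, for large $s$,
\[
0\le s\Theta'/\Theta\le1,\qquad-\Theta''/\Theta=\big(1+(\log s)^{-2}\big)/(4s^2).
\]
Hence, for some $c>0$ and all small $\delta$,
\begin{equation}\label{gain}
-\frac{\Theta''(U)}{\Theta(U)}|\nabla U|^2\ge\frac{b^2}{4\delta^2}\Big(1+\frac{c}{|\log\delta|^2}\Big).
\end{equation}

\smallskip\noindent\textbf{Case (I).} Here $m+b=N-2$ and $U$ is harmonic. By \eqref{gain}, $\Theta(U)$ is a positive supersolution of $L_{b^2/4}$ near $\Sigma$.

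\smallskip\noindent\textbf{Case (B).} Here $m+b=N$. Since $\partial\Omega$ is $C^2$, for $x$ near the boundary and $y\in\partial\Omega$ we have
\[
\Big(\Delta+\frac2d\nabla d\cdot\nabla\Big)|x-y|^{-N}=\frac{2N}{d}\,\frac{d(x)-\nabla d(x)\cdot(x-y)}{|x-y|^{N+2}}=O\Big(\frac{|x-y|^{-N}}{d}\Big).
\]
Let $\varrho=de^{-Md}$. If $M$ is large, then $-\Delta\varrho\ge M\varrho/d$ in the region where $d\le1/(2M)$. Moreover
\[
|\Delta U+2\nabla\log\varrho\cdot\nabla U|\le CU\Big(\frac1d+\frac M\delta\Big),
\]
with $C$ independent of $M$. Together with \eqref{gain}, this gives
\[
-\frac{\Delta(\varrho\,\Theta(U))}{\varrho\,\Theta(U)}\ge\frac{M-C}{d}-\frac{CM}{\delta}+\frac{b^2}{4\delta^2}\Big(1+\frac{c}{|\log\delta|^2}\Big).
\]
We fix $M\ge C$. The right side is then at least $b^2/(4\delta^2)$ for small $\delta$, so $\varrho\,\Theta(U)$ is a positive supersolution near $\Sigma$.

\smallskip
In both cases it follows that \eqref{hardy} holds with $\mu=b^2/4$ and $\Lambda=0$ for functions supported near $\Sigma$. For general $u$ we use a smooth partition $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported near $\Sigma$ and $\chi_2$ vanishes near $\Sigma$. The resulting errors are bounded by $C\int u^2dx$.
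\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}{\rm (ii)}]
For $\epsilon>0$ consider the periodic graph
\[
F_\epsilon=\{(z,\epsilon\sin z_1,0):\ z\in\R^m\}\subset\R^m\times\R\times\R^{k-1},
\]
and write $\delta=d_{F_\epsilon}$. Let $v(t)$ be the volume of $\{\delta<t\}$ over one period cell $z\in[0,2\pi]^m$. Then $t^{-k}v(t)$ tends to a limit $v_0$ as $t\to0$ and to a limit $v_\infty$ as $t\to\infty$. The ratio $v_0/v_\infty$ is the ratio of the area of the graph to that of its base, so $v_0>v_\infty$.

For $S>0$ let $\psi(s)=\min\{1,(2-|s|/S)_+\}$ and $u=\delta^{-b/2}\psi(\log\delta)$. Integrating over one cell we get
\[
\int\Big(|\nabla u|^2-\frac{b^2u^2}{4\delta^2}\Big)dx=\int_{S<|s|<2S}\big(\psi'^2-b\psi\psi'\big)e^{-ks}\,dv(e^s).
\]
An integration by parts on each of the two intervals shows that this tends to $-\frac{kb}{2}(v_0-v_\infty)<0$ as $S\to\infty$. We fix a large $S$, cut $u$ off over a large number of cells, and mollify. This gives $u_\epsilon\in C_c^\infty(\R^N\setminus F_\epsilon)$ on which the critical form is negative.

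Choose $R_\epsilon\ge1$ such that $B(0,R_\epsilon)$ contains the support of $u_\epsilon$ and all points of $F_\epsilon$ nearest to it. Using a cut-off function, we modify $F_\epsilon$ outside $B(0,R_\epsilon)$ into a smooth graph which has slope at most $C\epsilon$ and is flat for $|z|\ge2R_\epsilon$.

Now take a smooth compact $m$-dimensional submanifold of $\Omega$ that contains a flat disc. In disjoint balls which accumulate at the centre of the disc, insert the modified graphs for $\epsilon=1/j$, scaled by factors $r_j$. The slopes tend to zero, so the resulting set $K$ is a $C^1$ submanifold. The Rayleigh quotient of $L_{b^2/4}$ at the rescaled function $u_{1/j}$ is at most $-c_j/r_j^2$, where $c_j>0$ does not depend on $r_j$. If the $r_j$ decrease fast enough, these quotients tend to $-\infty$.
\end{proof}

\end{document}
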